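\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\bB{\mathbb B}
\def\bC{\mathbb C}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\bR{\mathbb R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\nb}[1]{\|#1\|_{\bB}}
\newcommand{\nv}[1]{\|#1\|_{\cV}}

\begin{document}

\title{Hyperbolic Anderson model with time-independent noise: almost sure growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the size of a typical realization of the Skorohod solution to the hyperbolic Anderson model in dimension $d\le 3$, with a Gaussian noise that does not depend on time. We show that the solution itself, and not only its moments, can grow super-exponentially. For a non-negative H\"older continuous covariance, $t^{-4/3}\log\max_{\tau\le t}|u(\tau,x)|$ converges almost surely to an explicit constant, which is exactly half of the corresponding constant for the $L^2(\Omega)$-norm. The same rate governs the spatial averages over all balls of radius at most $\exp(t^{4/3-\delta})$. For the fractional noise of Hurst index $H>1/2$ in dimension 1, the almost sure upper growth rate is at least $\cos(\pi/(2H+1))$ times that of the $L^2(\Omega)$-norm. The proofs treat the noise intensity as a complex variable and use potential theory.
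\end{abstract}

\tableofcontents

\section{Introduction}

The hyperbolic Anderson model (hAm) is the wave equation in which a Gaussian noise acts as a potential. When the noise is correlated in time, the product is usually given the Skorohod interpretation, which leads to an explicit chaos expansion. The long-time behaviour of the model has been studied through its moments, starting with \cite{DM09} for the white noise in time. For the time-independent noise, Balan, Chen and Chen \cite{BCC22} found the exact super-exponential growth rate of the moments of order $p\ge2$. This was recently extended to rough noise in \cite{WXZ}, and to noise colored in time in \cite{BCW}. The Stratonovich solution is treated in \cite{CH}.

Such results are read as intermittency: the moments are carried by rare peaks, and the solution is much smaller elsewhere. For the heat equation with a time-independent Gaussian potential, this picture is completed by almost sure results \cite{CM95,Chen14}, in which the logarithm of the solution is of order $t$ times a power of $\log t$. We know of no analogous result for the Skorohod solution of (hAm) with such a potential.

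A second line of research, initiated in \cite{HNV}, concerns spatial averages. Balan and Yuan proved quantitative central limit theorems for (hAm) with time-independent noise, in the regular case \cite{BY22} and in the rough case \cite{BY23}. In these theorems the time is fixed. Averages at large times were analyzed in \cite{KKY} for the heat equation with white noise potential, using positivity and a spectral representation. The Skorohod solution of (hAm) has neither.

In this article we show that, for this solution, the region away from the peaks is itself super-exponentially high. We consider the equation
\begin{equation}\label{HAM}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\sqrt\theta\,u(t,x)\dot W(x), & t>0,\ x\in\bR^d,\\[2mm]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $d\le3$, $\theta>0$, and $W$ is a centered Gaussian noise with covariance
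\[
\bE[W(\varphi)W(\psi)]=\iint\varphi(x)\psi(y)\gamma(x-y)\,dx\,dy=:\langle\varphi,\psi\rangle_\cH .
\]
We treat two classes of covariances.

\medskip
\noindent{\bf Case A.} $\gamma\ge0$, $\gamma(0)=1$, and $1-\gamma(x)\le C|x|^{2\delta_0}$ for some $\delta_0\in(0,1]$. No decay at infinity is assumed. We set $\alpha=0$ and $\kappa=1$.

\medskip
\noindent{\bf Case B.} $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha<1$. If $d=1$, this is a multiple of the fractional noise of index $H=1-\alpha/2\in(\frac12,1)$. We set
\[
\kappa=\sup\big\{\|\varphi^2\|_\cH:\ \|\varphi\|_{L^2}^2+\|\nabla\varphi\|_{L^2}^2=1\big\}.
\]

In both cases, \eqref{HAM} has a unique Skorohod solution $u$ (see \cite{BCC22,CDST}). We use its version which is continuous in $t$ (see Section \ref{sec-rep}). We write $\|\cdot\|_2$ for the norm in $L^2(\Omega)$ and $B_R$ for the closed ball of center $0$ and radius $R$. Let
\[
a=\frac2{4-\alpha},\qquad \rho=\frac1{3-\alpha},\qquad N=\theta^{\rho}\,t^{\frac{4-\alpha}{3-\alpha}},\qquad
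\Lambda=\sup_{r>0}\Big\{(\kappa r)^a-\frac{r^2}2\Big\}.
\]
Then $\log\|u(t,x)\|_2\sim\Lambda N$ as $t\to\infty$. In Case B this is due to \cite{BCC22}, and in both cases it will be recovered below. In Case A, $N=\theta^{1/3}t^{4/3}$ and $\Lambda=3\cdot2^{-7/3}$.

Our main results are the following.

\begin{theorem}[Exact growth rate]\label{th1}
In Case A, for any $x\in\bR^d$,
\[
\lim_{t\to\infty}\frac1{t^{4/3}}\log\max_{\tau\le t}|u(\tau,x)|=\frac\Lambda2\,\theta^{1/3}=\frac{3\,\theta^{1/3}}{2^{10/3}}\quad\mbox{a.s.}
\]
Moreover, $t^{-4/3}\log|u(t,x)|$ converges in probability to the same limit.
\end{theorem}

\begin{theorem}[Spatial averages]\label{th2}
In Case A, let $\delta>0$ and $1\le R(t)\le\exp(t^{4/3-\delta})$. Let $\nu_t$ be any probability measure on $B_{R(t)}$ and $X(t)=\int u(t,x)\nu_t(dx)$. Then $N^{-1}\log\|X(t)\|_2\to\Lambda$, and there exist $C,c>0$ such that for all large $t$,
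\[
\bP\left(\left|\frac{\log|X(t)|}N-\frac\Lambda2\right|>CN^{-c}\right)\le CN^{-c}.
\]
\end{theorem}

\begin{theorem}[Fractional and Riesz noise]\label{th3}
In Case B, let $X(t)=|B_t|^{-1}\int_{B_t}u(t,x)dx$, or let $d=1$ and $X(t)=u(t,x)$. Then $N^{-1}\log\|X(t)\|_2\to\Lambda$, and
\[
\Lambda\cos\frac{\pi}{3-\alpha}\ \le\ \limsup_{t\to\infty}\frac{\log|X(t)|}N\ \le\ b_\alpha\Lambda\quad\mbox{a.s.},
\]
where $b_\alpha=\big(a(1-a)^{1/a-1}\big)^\rho<1$. The lower bound is positive since $\alpha<1$.
\end{theorem}

Thus, in Case A the typical size of $|u(t,x)|$ is $\|u(t,x)\|_2^{1/2+o(1)}$, although $\bE[u(t,x)]=1$. This growth is created by the Skorohod correction. Indeed, in Case A the noise is a continuous function, and the classical solution with potential $\sqrt\theta\dot W$ is at most $\exp(Ct(\log t)^{1/4})$, by \eqref{w-bound} below. The relation between the two notions of solution was raised in \cite{BCC22}.

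Theorem \ref{th2} also limits the range of the fixed-time theory of averages. For $R\le\exp(t^{4/3-\delta})$, the average of $u(t,\cdot)$ over $B_R$ is super-exponentially far from its mean. At the same time, once centered and divided by its standard deviation, it tends to $0$ in probability. So neither the law of large numbers nor the central limit theorem holds on these scales.

Two questions remain open. The two constants in Theorem \ref{th3} do not match. We expect the lower one to be sharp, and it equals $\Lambda/2$ at $\alpha=0$, in agreement with Theorem \ref{th1}. This constant vanishes at $H=1/2$, and we prove nothing for the white noise or for the rough noise of \cite{BY23}.

We now describe the method. The solution is an entire function of $\zeta=\sqrt\theta$, of order $2\rho<1$. By the principle behind the classical $\cos\pi\rho$ theorem \cite{Boas}, such a function cannot be large on the imaginary axis and small on the real axis. For imaginary $\zeta$ the $L^1(\Omega)$ and $L^2(\Omega)$ norms have the same growth rate, so the solution is as large as its $L^2(\Omega)$-norm on an event which is not too rare. Lemma \ref{boost} turns this into a statement of probability close to 1. It plays the role of the dimension-free small ball estimates of \cite{CW,NSV}. The matching upper bound in Case A must capture cancellations, and comes from the heat equation at complex times (Theorem \ref{sharp}).

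Some of the tools are borrowed. The combination of a complex Gaussian potential with Borell's inequality is used in \cite{BCW} for the second moment. Testing the solution against Wick exponentials appears in \cite{BCC22,BCW,WXZ}, and testing the deterministic wave against a ground state appears in \cite{WXZ}.

The article is organized as follows. Section \ref{sec-prelim} collects background material. Section \ref{sec-det} studies the deterministic equation with a complex potential, and Section \ref{sec-av} its Gaussian averages. Section \ref{sec-log} contains two results on the logarithm of an entire function of the noise. The main theorems are proved in Section \ref{sec-proofs}. Three elementary inequalities are given in Appendix \ref{app}.

\section{Preliminaries}\label{sec-prelim}

From now on we write $W$ also for the distribution $\dot W$. We let $W',W''$ be independent copies of $W$, and $\bE',\bE''$ the expectations with respect to them only. The letters $C,c$ denote positive constants independent of $t$, and $\e$ \emph{denotes a quantity of the form} $CN^{-c}$. All three may change from line to line, and $t$ is assumed to be large.

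\subsection{Gaussian tools}

The Cameron--Martin space $\cV$ is the completion of $\{\gamma*\varphi:\varphi\in C_c^\infty\}$ for the norm $\nv{\gamma*\varphi}=\|\varphi\|_\cH$. On its complexification $\cV_\bC$ we set $\nv{g_1+ig_2}^2=\nv{g_1}^2+\nv{g_2}^2$. For $g=\gamma*\varphi$ and $z\in\bC$, let
\[
\cE(zg)=\exp\big(zW(\varphi)-\tfrac12z^2\nv g^2\big).
\]
This extends to $g\in\cV$ by continuity.

Suppose that $W$ is realized in a separable Banach space. Let $\Phi$ be an entire function on the complexification, with $|\Phi(\psi)|\le Ce^{C\|\psi\|}$. We use four standard facts; see \cite{Janson} for the first two, \cite{Ledoux} for the third and \cite{BGL} for the last.

\begin{itemize}
\item[(G1)] (Cameron--Martin) $\bE[\Phi(W)\cE(zg)]=\bE[\Phi(W+zg)]$ for $g\in\cV$ and $z\in\bC$.
\item[(G2)] (Segal--Bargmann) If $Z=W+iW'$, then $\bE[\Phi(\psi+Z)]=\Phi(\psi)$ for all $\psi$, and $\bE|\bE'\Phi(Z)|^2=\bE|\Phi(Z/\sqrt2)|^2$.
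\item[(G3)] (Borell) If $\bP(W\in A)\ge1/2$ and $D=\inf\{\nv g:W-g\in A\}$, then $\bP(D>r)\le e^{-r^2/2}$. Moreover, if a seminorm satisfies $\|g\|\le\sigma\nv g$ on $\cV$, then $\bP(\|W\|>\bE\|W\|+r)\le e^{-r^2/(2\sigma^2)}$.
\item[(G4)] (Entropy decay) For $\phi\in\bR$, the conditional law of $W\cos\phi+W''\sin\phi$ given $\{W\in A\}$ has relative entropy at most $\cos^2\phi\,\log(1/\bP(W\in A))$ with respect to the law of $W$.
\end{itemize}

\subsection{Chaos expansion and scaling}

For a continuous function $V:\bR^d\to\bC$, let $w^V$ solve $\partial_t^2w=\Delta w+Vw$ with initial data $(1,0)$. Iterating Duhamel's formula gives
\[
w^V(t,x)=1+\sum_{n\ge1}\int V(x_1)\cdots V(x_n)\,f_n(dx_1,\ldots,dx_n,x;t).
\]
Since $d\le3$, $f_n(\cdot,x;t)$ is a non-negative measure on $(x+B_t)^n$, of mass $t^{2n}/(2n)!$. Hence $w^V\ge0$ if $V\ge0$, and
\begin{equation}\label{w-bound}
|w^V(t,x)|\le\exp\Big(t\sup_{x+B_t}|V|^{1/2}\Big).
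\end{equation}
The Skorohod solution is $u(t,x)=1+\sum_{n\ge1}\theta^{n/2}I_n(f_n(\cdot,x;t))$, where $I_n$ is the multiple Wiener integral. Equivalently, it is the square-integrable functional of $W$ such that
\begin{equation}\label{S-transf}
\bE[u(t,x)\cE(g)]=w^{\sqrt\theta g}(t,x)\quad\mbox{for all }g=\gamma*\varphi,\ \varphi\in C_c^\infty .
\end{equation}

If $V_\lambda=\lambda^2V(\lambda\,\cdot)$, then $w^V(t,x)=w^{V_\lambda}(t/\lambda,x/\lambda)$. Taking $\lambda=\theta^{-1/(4-\alpha)}$, we may and will assume that $\theta=1$. By stationarity we take $x=0$ in Theorems \ref{th1} and \ref{th3}. In all three theorems, $X(t)=\int u(t,x)\nu_t(dx)$ for a probability measure $\nu_t$. In Case B, scaling also shows that the law of $X(t)$ depends on $(\theta,t)$ only through $N$.

\section{Wave equation with complex potential}\label{sec-det}

In this section we study $S(V)=\int w^V(t,x)\nu_t(dx)$ as a function of $V$. It is important that the errors below are powers of $N$, and not merely $o(1)$. For $g=g_1+ig_2\in\cV_\bC$, we set $\|g\|_*=\nv g$ in Case A, and
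\[
\|g\|_*=\sup_{y\in\bR}\frac{\nv{g_1+yg_2}}{(1+y^2)^{1/(2a)}}\quad\mbox{in Case B}.
\]
Since $a<1$, we have $\|g\|_*\le\nv g$.

\begin{proposition}\label{det}
For each $t$, there is a separable complex Banach space $\bB$ in which $W$ is a Gaussian element, and on which $S$ is an entire function, with the following properties.

(a) $\bE\nb W\le\e$, and $\nb g\le CN^{-1/2}\nv g$ for $g\in\cV_\bC$. In the settings of Theorems \ref{th1} and \ref{th3}, $\nb W\to0$ a.s. as $t\to\infty$.

(b) For any $g\in\cV_\bC$ and $\psi\in\bB$,
\[
|S(g+\psi)|\le N^C(1+\nv g)\exp\Big\{N^{1-a/2}(\kappa\|g\|_*)^a+CN\big(\nb\psi+\nb\psi^{1/2}\big)\Big\}.
\]

(c) There exists $g\in\cV$ such that $S(g)\ge\exp\{N(\Lambda-\e)+\frac12\nv g^2\}$.
\end{proposition}

\begin{proof}[Proof in Case A]
Let $\bB$ be the space of continuous functions on $B_{R+t}$, where $R=R(t)$, with $\nb\psi=N^{-1/2}\sup|\psi|$. We have $|g(x)|\le\nv g$, and the supremum of $|W|$ on $B_r$ is $O(\sqrt{\log r})$ in mean and almost surely. This gives (a). Part (b) follows from \eqref{w-bound}, since $t=N^{3/4}$.

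For (c), let $V_0=(t/2)^{2/3}$, so that $t\sqrt{V_0}-V_0^2/2=\Lambda N$. Let $\ell=t^{-1/6}$ and $e(x)=(1-|x|^2/\ell^2)_+^3$. This function is $C^2$ and satisfies $\Delta e\ge-C\ell^{-2}e$. Therefore $\Delta e+V_0\gamma e\ge k^2e$, with $k^2=V_0(1-\e)$. Since $w^{V_0\gamma}\ge0$, the function $m(\tau)=\int w^{V_0\gamma}(\tau,x)e(x)dx$ satisfies $m''\ge k^2m$ and $m'(0)=0$. Hence
\[
\int_{B_\ell}w^{V_0\gamma}(t,x)\,dx\ge m(t)\ge c\,\ell^de^{kt}.
\]
Let $g_y=V_0\gamma(\cdot-y)$, so that $\nv{g_y}=V_0$. By Fubini's theorem, $\int_{B_{R+1}}S(g_y)dy\ge c\ell^de^{kt}$. As $\log R\le N\e$, some $g_y$ satisfies (c).
\end{proof}

\begin{proof}[Proof in Case B]
We rescale by $\lambda=t/N=t^{-\rho}$. The time becomes $N$, and $\nu_t$ becomes the measure $\nu$ which is either $\delta_0$ or the uniform law on $B_N$. Note that $\nv{g_\lambda}=N^{-1/2}\nv g$. Let $0\le\chi\le1$ be smooth, equal to 1 on $B_{2N}$, supported in $B_{2N+1}$, with derivatives bounded uniformly in $N$. Then $S(V)$ depends only on $\widetilde V=\chi V_\lambda$.

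Fix $\alpha/2<\beta'<\beta<1/2$. Let $\nb V$ be the norm of the multiplication by $\widetilde V$, as an operator from $H^\beta$ to $H^{-\beta}$. Let $\bB$ be the completion of the smooth functions for this seminorm.

\medskip
{\bf Step 1.} Multiplication by an element of the H\"older--Besov space $C^{-\beta'}$ maps $H^\beta$ to $H^{-\beta}$ (see \cite[Section 2.8]{BCD}). Hence
\[
\nb W\le C\lambda^{2-\beta'}\|W\|_{C^{-\beta'}(B_{4t})}.
\]
Since $\beta'>\alpha/2$, the last norm is $O(\sqrt{\log t})$ in mean and almost surely, and the mollifications of $W$ converge to $W$ in $\bB$. By the Hardy--Littlewood--Sobolev and Sobolev inequalities, $\|\varphi_1\varphi_2\|_\cH\le C\|\varphi_1\|_{H^{\alpha/4}}\|\varphi_2\|_{H^{\alpha/4}}$. This shows that $\kappa<\infty$ and completes the proof of (a).

\medskip
{\bf Step 2.} Let $z=k(1+iy)$ with $k>0$, and $Q_z(\varphi)=|z|^2\|\varphi\|_{L^2}^2+\|\nabla\varphi\|_{L^2}^2$. By scaling,
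\begin{equation}\label{GN}
\big\||\varphi|^2\big\|_\cH\le\kappa|z|^{-1/a}Q_z(\varphi).
\end{equation}
Let $V=g+\psi$. Since $\Re[(1-iy)z^2]=|z|^2$, for any $\varphi\in H^1$ we have
\[
\Re\Big[(1-iy)\big\langle(z^2-\Delta-\widetilde V)\varphi,\varphi\big\rangle\Big]
=Q_z(\varphi)-\big\langle\widetilde g_1+y\widetilde g_2,|\varphi|^2\big\rangle-\Re\big[(1-iy)\langle\widetilde\psi,|\varphi|^2\rangle\big].
\]
Put $k_0=(\kappa N^{-1/2}\|g\|_*)^a$ and suppose that $k\ge k_0$. By \eqref{GN} and $\gamma\ge0$, the term involving $g$ is at most $(k_0/k)^{1/a}Q_z(\varphi)\le(k_0/k)Q_z(\varphi)$ in absolute value. Also $\|\varphi\|_{H^\beta}^2\le(|z|^{-2}+|z|^{-1})Q_z(\varphi)$ and $|1-iy|=|z|/k$. So the term involving $\psi$ is at most $\nb\psi(k^{-2}+k^{-1})Q_z(\varphi)$. If
\[
k\ge k_1:=k_0+2\nb\psi+2\nb\psi^{1/2}+2/N,
\]
it follows that the right-hand side of the identity is at least $Q_z(\varphi)/(Nk)$. Therefore
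\[
\big|\big\langle(z^2-\Delta-\widetilde V)\varphi,\varphi\big\rangle\big|\ge\frac{Q_z(\varphi)}{N|z|}.
\]
Denote by $\|\cdot\|_{-,z}$ the norm dual to $Q_z^{1/2}$. By the Lax--Milgram lemma, $(z^2-\Delta-\widetilde V)^{-1}$ exists for $\Re z\ge k_1$, and has norm at most $N|z|$ from $\|\cdot\|_{-,z}$ to $Q_z^{1/2}$.

For smooth $V$, inverting the Laplace transform in time gives
\begin{equation}\label{Laplace}
S(V)=1+\frac1{2\pi i}\int_{\Re z=k}\frac{e^{zN}}z\big\langle\nu,(z^2-\Delta-\widetilde V)^{-1}\widetilde V\big\rangle\,dz .
\end{equation}
For $|z|\ge1/N$ we have $\|\nu\|_{-,z}\le N^C|z|^{-1/2}$; for $\nu=\delta_0$ this uses $d=1$. Since $\widetilde V$ is unchanged when multiplied by a cutoff equal to 1 on $B_{2N+2}$, we also have $\|\widetilde V\|_{-,z}\le N^C\nb V|z|^{\beta-1}$. So the integrand is at most $N^C\nb Ve^{kN}|z|^{\beta-3/2}$, which is integrable because $\beta<1/2$. Thus \eqref{Laplace} does not depend on $k\ge k_1$, and it defines an entire function on $\bB$. Taking $k=k_1$ gives (b).

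\medskip
{\bf Step 3.} We prove (c) in the rescaled variables. Let $r_*$ be the maximizer in the definition of $\Lambda$, and $k_*=(\kappa r_*)^a$. Choose a real $\varphi\in C_c^\infty$ which nearly saturates \eqref{GN} at $z=k_*$:
\[
Q_{k_*}(\varphi)=1,\qquad \|\varphi^2\|_\cH\ge(1-1/N)/r_*.
\]
Let $g$ be the positive multiple of $\gamma*\varphi^2$ with $\nv g=r_*/(1-1/N)$. It is smooth, non-negative, bounded uniformly in $N$, and tends to $0$ at infinity. Moreover $\int g\varphi^2\ge1$. By the min-max principle, $\Delta+g$ has an eigenvalue $k^2\ge k_*^2$ with a positive, exponentially decaying eigenfunction $e$. Testing the wave equation against $e$ gives
\[
\int w^g(N,x)e(x)\,dx=\cosh(kN)\int e(x)\,dx.
\]
So $w^g(N,x)\ge\cosh(kN)$ at some point $x$. By Harnack's inequality, $e$ varies by a bounded factor on unit cubes. Hence the integral of $w^g(N,\cdot)\ge0$ over some unit cube is at least $c\cosh(kN)$. After translating $g$, we get $\int w^g(N,x)\nu(dx)\ge cN^{-d}e^{k_*N}$. In the original variables, the squared norm of $g$ is $Nr_*^2+O(1)$, and (c) follows.
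\end{proof}

\section{Estimates for Gaussian averages}\label{sec-av}

\subsection{Complex noise intensity}\label{sec-rep}

For $\zeta\in\bC$ and $\psi\in\bB$, define
\[
U_\zeta(\psi)=\bE'S(\zeta\psi+i\zeta W').
\]
By Proposition \ref{det}(b), this function is entire in $(\zeta,\psi)$. By (G1) and (G2),
\begin{equation}\label{SU}
\bE[U_\zeta(W)\cE(zg)]=S(z\zeta g),\qquad g\in\cV,\ z\in\bC.
\end{equation}
Comparing with \eqref{S-transf}, we see that
\[
U_\zeta(W)=1+\sum_{n\ge1}\zeta^nI_n\Big(\int f_n(\cdot,x;t)\nu_t(dx)\Big).
\]
In particular $X(t)=U_1(W)$, and $\|U_\zeta(W)\|_2$ is a non-decreasing function of $|\zeta|$ alone. In the settings of Theorems \ref{th1} and \ref{th3}, $U_1(W)$ is continuous in $t$: this is clear for smooth potentials, and our bounds are locally uniform in $t$. This is the version that we use. Finally, (G2) gives Mehler's formula
\begin{equation}\label{Mehler}
U_\zeta(W)=\bE''U_1\big(\zeta W+\sqrt{1-\zeta^2}\,W''\big),\qquad0<\zeta\le1.
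\end{equation}

\begin{lemma}\label{crude}
(a) For $|\zeta|=1$ and $\psi\in\bB$,
\[
|U_\zeta(\psi)|\le\exp\big\{N\big(\Lambda+C\nb\psi+C\nb\psi^{1/2}+\e\big)\big\}.
\]
In Case B with $\zeta=1$, one can replace $\Lambda$ by $b_\alpha\Lambda$.

(b) $e^{N(\Lambda-\e)}\le\bE|U_i(W)|\le\|U_i(W)\|_2=\|X(t)\|_2\le e^{N(\Lambda+\e)}$.
\end{lemma}

\begin{proof}
Apply (G3) to $W'$ and $A=\{\psi:\nb\psi\le2\bE\nb W\}$. Then $\bE\exp\{(1-1/N)D^2/2\}\le N$. Hence, for bounded $q\ge0$,
\begin{equation}\label{D-mom}
\bE\Big[(1+D)^2e^{qN^{1-a/2}D^a}\Big]\le N^C\exp\Big\{N\sup_{r>0}\big(qr^a-r^2/2\big)\Big\}.
\end{equation}
For $q=(\kappa y)^a$, the supremum equals $y^{2\rho}\Lambda$.

Write $W'=g+\psi'$ with $\nb{\psi'}\le\e$ and $\nv g$ arbitrarily close to $D$. Proposition \ref{det}(b) and \eqref{D-mom} give the first claim in (a). In Case B, for real $g$,
\[
\|ig\|_*^2=\nv g^2\,\sup_y\frac{y^2}{(1+y^2)^{1/a}}=a(1-a)^{1/a-1}\nv g^2,
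\]
which gives the second claim.

By (G2), $\|X(t)\|_2^2=\bE|S(Z/\sqrt2)|^2$. We argue as above for $Z=W+iW'$, whose Cameron--Martin space is $\cV_\bC$. The upper bound in (b) follows since $\sup_r\{2(\kappa r/\sqrt2)^a-r^2/2\}=2\Lambda$.

For the lower bound, take $g$ from Proposition \ref{det}(c). By \eqref{SU}, $S(g)=\bE[U_i(W)\cE(-ig)]$, and $|\cE(-ig)|=\exp(\frac12\nv g^2)$.
\end{proof}

\subsection{The sharp upper bound in Case A}

Lemma \ref{crude}(a) ignores the cancellations in the average over $W'$. The next result takes them into account.

\begin{theorem}\label{sharp}
In Case A, let $\frac12\le|\eta|\le2$ and write $\eta^2=|\eta|^2e^{i\vartheta}$ with $|\vartheta|\le\pi$. Let $h=\Lambda|\eta|^{2/3}\cos(\vartheta/3)$. Then, uniformly in $\eta$ and $\psi\in\bB$,
\[
\big|\bE'S(\psi+\eta W')\big|\le\exp\big\{N\big(h+C\nb\psi+\e\big)\big\}.
\]
\end{theorem}

\begin{proof}
By stationarity, it is enough to bound $\bE'w^{\psi+\eta W'}(t,0)$. We may assume that $\psi$ is continuous on $\bR^d$, with $\|\psi\|_\infty\le t^{2/3}\nb\psi$. Let $0\le\chi\le1$ be smooth, equal to 1 on $B_{t+1}$, supported in $B_{t+2}$, with derivatives bounded uniformly in $t$. We may replace $W'$ by $Y=\chi W'$.

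Fix $\delta\in(0,\delta_0)$ and let $\|\cdot\|_\delta$ be the $\delta$-H\"older norm on $\bR^d$. Then $\bE\|Y\|_\delta\le C\sqrt{\log t}$. By (G3), $\|Y\|_\delta$ has Gaussian tails above its mean, uniformly in $t$. Put $V=\psi+\eta Y$.

\medskip
{\bf Step 1. (passing to the heat equation)} For $\Re s>0$, let $v_n(s)$ be the term of degree $n$ in $V$ in the Duhamel expansion of $e^{s(\Delta+V)}\chi$. Let $w_n(\tau)$ be the analogous term for the wave equation with initial data $(\chi,0)$. Comparing Laplace transforms in time, we obtain
\[
v_n(s,0)=\frac1{\sqrt{\pi s}}\int_0^\infty e^{-\tau^2/(4s)}w_n(\tau,0)\,d\tau .
\]
This is a Laplace transform in the variable $\tau^2$. Inverting it, we get for any $p_0>0$,
\begin{equation}\label{inv}
w^V(t,0)=\sum_{n\le2}w_n(t,0)+\frac t{2\pi i}\int_{\Re p=p_0}e^{pt^2}\sqrt{\frac\pi p}\,\sum_{n\ge3}v_n\Big(\frac1{4p},0\Big)\,dp .
\end{equation}
The absolute convergence of the integral is checked in Step 2. The first sum is at most $t^C(1+\|V\|_\infty)^2$.

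Let $s_0=(t^2/(4|\eta|^2))^{1/3}$ and choose $4p_0=\cos(\vartheta/3)/s_0$. Then $s=1/(4p)$ runs over the circle
\[
s=\frac{s_0\cos\phi}{\cos(\vartheta/3)}\,e^{i\phi},\qquad|\phi|<\frac\pi2 .
\]
Note that $|s|\le Ct^{2/3}\cos\phi$. We have $t^2/(4s_0)=|\eta|^2s_0^2=\frac23\Lambda|\eta|^{2/3}N$. By Lemma \ref{cosine}, on this circle
\begin{equation}\label{budget}
\Re(pt^2)=\frac23hN,\qquad\frac12\Re(\eta^2s^2)=\frac13hN\,\frac{\cos^2\phi\,\cos(\vartheta+2\phi)}{\cos^3(\vartheta/3)}\le\frac13hN .
\end{equation}
Note also that $h\ge c>0$.

\medskip
{\bf Step 2. (the ends of the contour)} Since $e^{s\Delta}$ is a contraction on $L^2(\bR^d)$ for $\Re s\ge0$,
\[
\|v_n(s)\|_{L^2}\le\|\chi\|_{L^2}(|s|\|V\|_\infty)^n/n!.
\]
We have $\Delta v_n=\partial_sv_n-Vv_{n-1}$, and we bound $\partial_sv_n$ by Cauchy's estimate on the disc of center $s$ and radius $\Re s/2$. On the contour, $\Re s\ge|s|^2/(2s_0)$. Since $H^2\subset L^\infty$ for $d\le3$, we obtain
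\[
|v_n(s,0)|\le t^C(n+1)|s|^{-2}(2|s|\|V\|_\infty)^n/n!.
\]
Therefore
\[
\sum_{n\ge3}|v_n(s,0)|\le t^C|s|\,\|V\|_\infty^3e^{2|s|\|V\|_\infty},
\]
and the integrand in \eqref{inv} is $O(|p|^{-3/2})$. If $\cos\phi\le c_0$, the expectation of the right-hand side is at most
\[
|s|\exp\{N(Cc_0^2+C\nb\psi+\e)\}.
\]
We fix $c_0>0$ so that $Cc_0^2\le h/3$ for all $\eta$. By \eqref{budget}, the part $\{\cos\phi\le c_0\}$ of the integral then satisfies the required bound.

On the remaining arc, $|s|$ is of order $t^{2/3}$ and the terms $v_0,v_1,v_2$ are at most $t^C(1+\|V\|_\infty)^2$. By \eqref{budget}, it remains to prove that on this arc,
\begin{equation}\label{heat}
\Big|\bE'\big(e^{s(\Delta+V)}\chi\big)(0)\Big|\le\exp\Big\{\frac12\big(\Re\eta^2s^2\big)_++N(C\nb\psi+\e)\Big\}.
\end{equation}

\medskip
{\bf Step 3. (proof of \eqref{heat})} We cut the time $s$ into $M=\lceil t^{4/3-\delta/6}\rceil$ steps of size $\tau=s/M$. Let $k_\tau^V(y,y')$ be the kernel of $e^{\tau(\Delta+V)}$. For $\mathbf y=(y_1,\ldots,y_M)$ and $y_0=0$, set
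\[
m_{\mathbf y}=\frac1M\sum_{j=0}^{M-1}\delta_{y_j},\qquad
K_{\mathbf y}(f)=\chi(y_M)\prod_{j=0}^{M-1}k_\tau^{\psi+f-f(y_j)}(y_j,y_{j+1}).
\]
By the semigroup property,
\[
\big(e^{s(\Delta+V)}\chi\big)(0)=\int e^{s\eta\langle Y,m_{\mathbf y}\rangle}K_{\mathbf y}(\eta Y)\,d\mathbf y .
\]
The Gaussian variable $\langle Y,m_{\mathbf y}\rangle$ has variance $\sigma_{\mathbf y}^2\in[0,1]$. Its covariance with $Y(\cdot)$ is $g_{\mathbf y}=\chi\cdot\big(\gamma*(\chi m_{\mathbf y})\big)$. Since $|\gamma(x)-\gamma(x')|^2\le2(1-\gamma(x-x'))$, we have $\|g_{\mathbf y}\|_\delta\le C$. By (G1),
\begin{equation}\label{shift}
\bE'\Big[e^{s\eta\langle Y,m_{\mathbf y}\rangle}K_{\mathbf y}(\eta Y)\Big]=e^{\frac12\eta^2s^2\sigma_{\mathbf y}^2}\;\bE'K_{\mathbf y}(\eta Y+s\eta^2g_{\mathbf y}).
\end{equation}
The argument of $K_{\mathbf y}$ on the right has H\"older norm at most $L:=C(\|Y\|_\delta+t^{2/3})$, for every $\mathbf y$.

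Let $P_r$ be the kernel of $e^{r\Delta}$, and $A=(\cos\phi)^{-d/2}\le C$. Then $|P_{re^{i\phi}}|=A\,P_{r/\cos\phi}$ for $r>0$. We apply this to each term of the Duhamel expansion. If $\|f\|_\delta\le L$, we find that $|k_\tau^{\psi+f-f(y)}(y,y')|\le\bar k(y,y')$. Here $\bar k(y,\cdot)$ is $A$ times the heat kernel at the real time $|\tau|/\cos\phi$, with potential $A(\|\psi\|_\infty+L|\cdot-y|^\delta)$. This majorant depends on $f$ only through $L$. By the Feynman--Kac formula, Brownian scaling and the inequality $r^\delta\le1+r$,
\[
\int\bar k(y,y')\,dy'\le C\exp\big\{C|\tau|\|\psi\|_\infty+C|\tau|^{2+\delta}L^2\big\}.
\]
We integrate successively in $y_M,\ldots,y_1$. Since $M|\tau|^{2+\delta}\le Ct^{-\delta/3}$, relation \eqref{shift} shows that the left-hand side of \eqref{heat} is at most
\[
e^{\frac12(\Re\eta^2s^2)_+}\;C^M\,e^{C|s|\|\psi\|_\infty}\;\bE'\exp\big\{Ct^{-\delta/3}\big(\|Y\|_\delta^2+t^{4/3}\big)\big\}.
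\]
Both $C^M$ and the last expectation are at most $e^{N\e}$, and $|s|\|\psi\|_\infty\le CN\nb\psi$. This proves \eqref{heat}.
\end{proof}

\section{The logarithm of an entire function of the noise}\label{sec-log}

Both results of this section use the curve
\[
W_\phi=W\cos\phi+W''\sin\phi,\qquad\phi\in\bC.
\]
For real $\phi$, $W_\phi$ has the law of $W$, and $W_{\pi/2}$ is independent of $W_0=W$. The first result says that an upper bound which is attained on a moderately rare event is attained with high probability.

\begin{lemma}\label{boost}
Let $\ell\in\bR$, and for each $t$ let $F$ be an entire function on $\bB$. Assume that

(i) $|F(\psi)|\le\exp\{N(\ell+C\nb\psi^{1/2}+\e)\}$ whenever $\nb\psi\le1$;

(ii) $\bP\big(|F(W)|\ge e^{N(\ell-\e)}\big)\ge e^{-N\e}$.

\noindent Then $\bP\big(|F(W)|\ge e^{N(\ell-\e)}\big)\ge1-\e$, with new constants in $\e$.
\end{lemma}

\begin{proof}
Fix $c_1\in(0,1/2)$ so small that (i), (ii) and the bound $\bE\nb W\le\e$ hold with $\e=N^{-c_1}$ for large $t$. Let $b=N^{-c_1/4}$ and $L=\exp(N\ell-N^{1-c_1})$. By (G3) and Proposition \ref{det}(a),
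\[
\bP(\nb W>b)\le\exp(-cN^{1-c_1/2}).
\]
This is much smaller than the probability in (ii). So the event $E=\{|F(W)|\ge L,\ \nb W\le b\}$ satisfies $\bP(E)\ge e^{-N}$.

On $E'=E\cap\{\nb{W''}\le b\}$, we have $\nb{W_\phi}\le21b$ for $|\phi|<3$. By (i), for a suitable $K=CN^{1-c_1/8}$, the function
\[
\cD(\phi)=K+\log L-\log|F(W_\phi)|
\]
is non-negative and superharmonic in this disc, and $\cD(0)\le K$. Let $I=[\frac\pi2-\frac1N,\frac\pi2]$. By Lemma \ref{green}, on $E'$ the average of $\cD$ over $I$ is at most $CK\log N$.

Put $L'=L\exp(-N^{1-c_1/16})$. By Markov's inequality and Fubini's theorem, there is a deterministic $\phi\in I$ such that
\[
\bP\big(|F(W_\phi)|<L'\ \big|\ E\big)\le CN^{-c_1/16}\log N+\bP(\nb{W''}>b).
\]
By (G4), the conditional law of $W_\phi$ given $E$ has relative entropy at most $N\cos^2\phi\le1/N$ with respect to the law of $W$. By Pinsker's inequality, these two laws are within $N^{-1/2}$ in total variation. Hence $\bP(|F(W)|<L')\le\e$.
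\end{proof}

The second result needs no sharp upper bound.

\begin{lemma}\label{conc}
We have $\bE\big|\log^+|X(t)|-\bE\log^+|X(t)|\big|\le CN/\log N$.
\end{lemma}

\begin{proof}
The function $\Phi(\phi)=\log^+|U_1(W_\phi)|$ is continuous, subharmonic and $2\pi$-periodic. Take $T=c\log N$, with $c$ so small that $e^T\bE\nb W\le1$. By Lemma \ref{crude}(a), $\bE\Phi(\phi)\le CN$ for $|\Im\phi|\le T$. Since $\Phi$ is a stationary process on $\bR$, Lemma \ref{periodic} gives
\[
\bE\big|\Phi(0)-\Phi(\tfrac\pi2)\big|=\frac1{2\pi}\,\bE\int_0^{2\pi}\big|\Phi(x)-\Phi(x+\tfrac\pi2)\big|\,dx\le\frac{CN}T .
\]
As $\Phi(0)$ and $\Phi(\pi/2)$ are independent copies of $\log^+|X(t)|$, the claim follows by Jensen's inequality.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

The statements about $\|X(t)\|_2$ are contained in Lemma \ref{crude}(b).

\subsection{Imaginary noise intensity}

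By Lemma \ref{crude}(b) and the Paley--Zygmund inequality,
\[
\bP\Big(|U_i(W)|\ge\tfrac12\bE|U_i(W)|\Big)\ge\frac{(\bE|U_i(W)|)^2}{4\|U_i(W)\|_2^2}\ge e^{-N\e}.
\]
Together with Lemma \ref{crude}(a), this shows that Lemma \ref{boost} applies to $F=U_i$ and $\ell=\Lambda$. Therefore, in both Case A and Case B,
\begin{equation}\label{imag}
\bP\big(\log|U_i(W)|\ge N(\Lambda-\e)\big)\ge1-\e .
\end{equation}
It remains to transfer this information from $\zeta=i$ to $\zeta=1$.

\subsection{Exact growth rate and spatial averages}

In this section we prove Theorems \ref{th2} and \ref{th1}.

\medskip
{\bf Step 1. (upper bound)} Let $\mathcal O=\{\zeta:\frac12<|\zeta|<2,\ \Im\zeta>0\}$. For $\zeta=re^{i\phi}\in\overline{\mathcal O}$, put
\[
h(\zeta)=\Lambda r^{2/3}\cos\frac{2\phi-\pi}3 .
\]
This function is harmonic in $\mathcal O$ and Lipschitz on $\overline{\mathcal O}$, with $h(i)=\Lambda$ and $h(1)=\Lambda/2$. Theorem \ref{sharp} with $\eta=i\zeta$ gives
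\begin{equation}\label{major}
\log|U_\zeta(\psi)|\le N\big(h(\zeta)+C\nb\psi+\e\big),\qquad\zeta\in\overline{\mathcal O},\ \psi\in\bB .
\end{equation}
For $\zeta=1$ and $\psi=W$, this is the upper bound in Theorem \ref{th2}, by Proposition \ref{det}(a) and Markov's inequality.

\medskip
{\bf Step 2. (from $\zeta=i$ to a real $\zeta$ close to 1)} Let $E$ be the intersection of the event in \eqref{imag} with $\{\nb W\le4\bE\nb W\}$. Then $\bP(E)\ge1/2$. By \eqref{major}, there exists $c_2>0$ such that on $E$,
\[
\cD(\zeta):=Nh(\zeta)+N^{1-c_2}-\log|U_\zeta(W)|\ge0\ \mbox{ on }\overline{\mathcal O},\qquad\cD(i)\le2N^{1-c_2}.
\]
Let $\omega$ be the harmonic measure of $\mathcal O$ seen from $i$. Since $\log|U_\zeta(W)|$ is subharmonic on $\bC$, we have $\int\cD\,d\omega\le\cD(i)$. The interval $J=[1-N^{-c_2/2},1]$ lies in $\partial\mathcal O$, and $\omega(J)\ge cN^{-c_2/2}$. So there is a deterministic $\zeta\in J$ with $\bE[\cD(\zeta)1_E]\le CN^{1-c_2/2}$. By Markov's inequality, there is an event $E'\subset E$, depending only on $W$, such that $\bP(E')\ge1/4$ and
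\[
|U_\zeta(W)|\ge e^{N(\Lambda/2-\e)}\quad\mbox{on }E'.
\]

\medskip
{\bf Step 3. (from $\zeta$ to 1)} Let $\widetilde W=\zeta W+\sqrt{1-\zeta^2}\,W''$, which has the law of $W$. On $E'$, relation \eqref{Mehler} gives
\[
\bE''|U_1(\widetilde W)|\ge e^{N(\Lambda/2-\e)}.
\]
On the same event, $\nb{\widetilde W}\le\e+\e\nb{W''}$. By \eqref{major} and (G3),
\[
\bE''|U_1(\widetilde W)|^2\le e^{N(\Lambda+\e)}\,\bE''e^{N\e\nb{W''}}\le e^{N(\Lambda+\e)}.
\]
We apply the Paley--Zygmund inequality conditionally on $W$, and integrate over $E'$. This yields
\[
\bP\big(|U_1(W)|\ge e^{N(\Lambda/2-\e)}\big)\ge e^{-N\e}.
\]
By \eqref{major}, Lemma \ref{boost} now applies to $F=U_1$ and $\ell=\Lambda/2$. Hence $\log|X(t)|\ge N(\Lambda/2-\e)$ with probability at least $1-\e$. This proves Theorem \ref{th2}.

\medskip
{\bf Step 4. (almost sure convergence)} Take $\nu_t=\delta_0$. The convergence in probability in Theorem \ref{th1} is a special case of Theorem \ref{th2}. Since $\nb W\to0$ a.s., \eqref{major} gives
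\[
\limsup_{t\to\infty}N^{-1}\log|u(t,0)|\le\Lambda/2\quad\mbox{a.s.},
\]
and by continuity the same bound holds for $\max_{\tau\le t}|u(\tau,0)|$.

For $q>1$, the probabilities in Theorem \ref{th2} are summable along $t_j=q^j$. By the Borel--Cantelli lemma, $t_j^{-4/3}\log|u(t_j,0)|\to\Lambda/2$ a.s. Therefore
\[
\liminf_{t\to\infty}t^{-4/3}\log\max_{\tau\le t}|u(\tau,0)|\ge q^{-4/3}\Lambda/2\quad\mbox{a.s.}
\]
Letting $q\downarrow1$ proves Theorem \ref{th1}. \qed

\subsection{Fractional and Riesz noise}

In this section we prove Theorem \ref{th3}. The upper bound follows from Lemma \ref{crude}(a), since $\nb W\to0$ a.s.

For the lower bound, write $\bE\log^+|X(t)|=M(N)$, and let $\ell=\limsup_{N\to\infty}M(N)/N$. For fixed $t$, the function
\[
m(\zeta)=\bE\log^+|U_\zeta(W)|
\]
is continuous and subharmonic on $\bC$. By scaling and the symmetry of $W$, $m(x)=M(|x|^{2\rho}N)$ for real $x\ne0$. Recall that $\|U_\zeta(W)\|_2$ is a non-decreasing function of $|\zeta|$. So scaling and Lemma \ref{crude}(b) give
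\[
0\le m(\zeta)\le\log\big(1+\|U_\zeta(W)\|_2\big)\le C\big(1+|\zeta|^{2\rho}N\big),\qquad\zeta\in\bC .
\]
Since $\alpha<1$, we have $2\rho<1$. Hence $m$ is bounded above in the upper half-plane by the Poisson integral of its boundary values (see \cite{Ransford}). At $\zeta=i$ this reads
\[
\frac{m(i)}N\le\frac1\pi\int_\bR\frac{M(|x|^{2\rho}N)}N\,\frac{dx}{1+x^2}.
\]
By \eqref{imag}, the left-hand side is at least $\Lambda-\e$. The integrand is dominated by $C(1+|x|^{2\rho})/(1+x^2)$. Letting $t\to\infty$ and using Fatou's lemma, we obtain
\[
\Lambda\le\frac\ell\pi\int_\bR\frac{|x|^{2\rho}}{1+x^2}\,dx=\frac\ell{\cos(\pi\rho)} .
\]
Choose $t_j\to\infty$ along which $M(N)/N\to\ell$. By Lemma \ref{conc}, $N^{-1}\log^+|X(t_j)|\to\ell$ in $L^1(\Omega)$, and hence almost surely along a subsequence. Since $\ell\ge\Lambda\cos(\pi\rho)>0$, the theorem follows. \qed

\appendix

\section{Elementary inequalities}\label{app}

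\begin{lemma}\label{cosine}
If $|\phi|<\pi/2$ and $|\vartheta|\le\pi$, then $\cos^2\phi\,\cos(\vartheta+2\phi)\le\cos^3(\vartheta/3)$.
\end{lemma}

\begin{proof}
We may assume that $\vartheta+2\phi\equiv\phi'\pmod{2\pi}$ with $|\phi'|<\pi/2$, since otherwise the left-hand side is non-positive. Then $|\vartheta|\le|\phi'-2\phi|<3\pi/2$. By concavity of $\log\cos$,
\[
\cos^2\phi\,\cos\phi'\le\cos^3\big((\phi'-2\phi)/3\big)\le\cos^3(\vartheta/3).\qedhere
\]
\end{proof}

\begin{lemma}\label{green}
Let $\cD\ge0$ be superharmonic on $\{|z|<3\}$, and let $I\subset[1,2]$ be an interval of length $1/r$, with $r\ge2$. Then $r\int_I\cD(x)dx\le C\,\cD(0)\log r$.
\end{lemma}

\begin{proof}
By the Riesz decomposition \cite{Ransford}, it suffices to consider a positive harmonic function and the Green function $G(\cdot,z_0)$ of the disc. Harnack's inequality covers the former, and also the latter when $|z_0|>5/2$. If $|z_0|\le5/2$, then $G(0,z_0)\ge c$ and $G(x,z_0)\le\log(6/|x-z_0|)$. The average of the last function over $I$ is at most $C\log r$.
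\end{proof}

The last inequality is a form of a known bound on the Fourier coefficients of subharmonic functions; see \cite[Chapter 4]{Bourgain}.

\begin{lemma}\label{periodic}
Let $\Phi\ge0$ be continuous, subharmonic and $2\pi$-periodic on $\bC$. Let
\[
a_k(y)=\frac1{2\pi}\int_0^{2\pi}\Phi(x+iy)e^{-ikx}dx.
\]
Then, for any $T>0$,
\[
\int_0^{2\pi}|\Phi(x)-a_0(0)|\,dx\le\frac CT\big(a_0(T)+a_0(-T)\big).
\]
\end{lemma}

\begin{proof}
Let $A=a_0(T)+a_0(-T)$. Since $\Delta\Phi\ge0$, the function $a_0$ is convex, and $a_k''-k^2a_k$ is a measure whose total variation is dominated by $a_0''$. As $a_0\ge0$, convexity gives $a_0''((-T/2,T/2))\le2A/T$, and $|a_k(\pm T/2)|\le A$. For $k\ne0$, the Green function of $k^2-d^2/dy^2$ on $(-T/2,T/2)$ is at most $1/(2|k|)$. Therefore
\[
|a_k(0)|\le\frac A{|k|T}+2Ae^{-|k|T/2}\le\frac{CA}{|k|T}.
\]
The conclusion follows from Parseval's identity.
\end{proof}

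\end{document}
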